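# Polynomial-Time Algorithms for Partially Drawn and Hierarchically Defined Clustered Planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** C-Planarity asks whether a graph with a hierarchy of vertex clusters can be drawn without crossings so that each cluster occupies a disc. We show that the problem is polynomial-time solvable even when an arbitrary drawing of an arbitrary subgraph is prescribed. This unifies the polynomial-time results for clustered planarity and for partially embedded planarity. If the discs are prescribed too, the problem is NP-hard. We also show that the c-planar embeddings of a clustered graph have a linear-size description, which generalizes PQ-trees to disconnected clusters. Consequently these embeddings can be counted in polynomial time, and c-planarity can be tested in polynomial time for hierarchically defined graphs of exponential size, a setting that Lengauer solved in 1989 for connected clusters.

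## 1 Introduction

A *clustered graph*, or *c-graph*, $\mathcal C(G,\mathcal T)$ consists of a graph $G$ and a rooted tree $\mathcal T$ with leaf set $V(G)$. Every inner node other than the root is a *cluster*, and contains the leaves below it. A *c-planar drawing* is a crossing-free drawing of $G$ in the plane, together with a closed disc for each cluster, such that: (1) each disc contains exactly the vertices of its cluster; (2) the discs have disjoint boundaries and are nested as in $\mathcal T$; and (3) each edge crosses each boundary at most once. The c-graph is *flat* if no cluster contains another one.

Lengauer [18] and Feng, Cohen, and Eades [12] tested c-planarity in polynomial time when all clusters are connected. Disconnected clusters resisted for three decades. For connected flat c-graphs with a fixed embedding and faces of size at most $\ell$, Da Lozzo, Eppstein, Goodrich, and Gupta [10] obtained running time $2^{O(\sqrt{\ell n}\log n)}$, as well as a fixed-parameter algorithm. Fulek and Tóth [15], building on work of Carmesin [9], then placed the general problem in P. Bläsius, Fink, and Rutter [2] gave an algorithm that is quadratic in the size of the graph plus the number of edge–boundary crossings, and Fink and Rutter [13] accelerated it.

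To our knowledge, three basic questions remained unanswered.

The first concerns the embedded problem itself. The *rotations*, that is, the cyclic orders of edges at the vertices, determine a drawing only if the graph is connected, as assumed in [10]. The method of [2] can prescribe rotations, but it does not say which component lies in which face. Such relative positions are a known obstacle in simultaneous embedding [3]. Without clusters, any drawing of any subgraph can be tested for extendability in linear time [1]. With clusters, no polynomial algorithm was known, even for a flat c-graph whose underlying graph is completely drawn.

The second question asks for all solutions rather than one. PQ-trees [6] and SPQR-trees [11] describe all planar embeddings of a 2-connected graph. Planar embeddings can be counted efficiently [8], and a similar description exists for single-source level planarity [7]. No such description was known for disconnected clusters. The algorithm of [10], for instance, lists all connection patterns along a separator one by one.

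The third question comes from Lengauer's original formulation. His input is a library of cells, each of which may use earlier cells many times, so the graph can be exponentially larger than its description. The algorithms of [2, 15] need the expanded graph.

**New Results.** We answer all three questions, with no restriction on connectivity, face size, or depth of the hierarchy.

- ⋄ Whether a given drawing of a subgraph extends to a c-planar drawing can be decided in polynomial time (Section 3). This becomes NP-hard, already for flat c-graphs, if the discs are given too (Section 3.1).
- ⋄ The rotation systems of the c-planar drawings of a c-graph have a linear-size description, and they can be counted in polynomial time (Section 4).
- ⋄ C-Planarity of a hierarchically defined c-graph can be decided in time polynomial in the length of the definition (Section 4.1).

For the first result we label the two sides of each edge with the faces of the given drawing. The rotation at a vertex, and the order of edges along a cluster boundary, must then be an Euler tour in a digraph on the labels. Euler tours can be spliced whenever they share a label, so the requirement survives the elimination of high-degree vertices. What remains at the end is an instance of 2-SAT. For the other results we record what the elimination does to a chosen set of vertices. The record shows that a cluster with $d$ outgoing edges can be replaced by a gadget of size $O(d^2)$, however large the cluster is.

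Our elimination steps and their potential function are adapted from [2], which in turn builds on [9, 15]. Face labels have been used for partially embedded planarity without clusters, for example in [14]. We do not improve the running time of the plain c-planarity test.

## 2 Definitions and Preliminaries

Graphs may be disconnected and may have parallel edges, but they have no loops. An edge consists of two *darts*, one at each end. A *rotation* is a counterclockwise cyclic order of the darts at a vertex. A *rotation system* assigns a rotation to every vertex. It is *planar* if each component has a crossing-free drawing on the oriented sphere with these rotations.

**Cut-vertices and Bundles.** A cyclic order is *non-crossing* for a partition if it has no subsequence $a,b,a',b'$ with $a,a'$ in one part and $b,b'$ in another. Given a cyclic order on each part, a *merge* is a non-crossing order of the whole set that induces the given orders.

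The *parts* of a vertex $u$ of a graph $\Gamma$ group its darts by the component of $\Gamma-u$ to which they lead. So $u$ is a cut-vertex exactly when it has at least two parts. *Separating* $u$ replaces it by one vertex for each part.

A *bundle* is a component consisting of two *poles* $u,w$ and $d$ *pieces*. Each piece is either an edge $uw$, or a connected graph joined by exactly one edge to $u$ and exactly one edge to $w$. Let $h_i$ and $h_i'$ be the darts of the $i$-th piece at $u$ and $w$. *Closing* the bundle deletes the pieces that are single edges, and replaces the poles by one degree-2 vertex for each other piece, carrying $h_i$ and $h'_i$.

We use the following known facts.

**Lemma 1.**

- **(a)** *A rotation system is planar if and only if the rotation at $u$ is non-crossing for the parts of $u$ and the system obtained by separating $u$ is planar.*
- **(b)** *A rotation system of a bundle is planar if and only if the poles see the pieces in opposite orders and the closed bundle is planar.*
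- **(c)** *Let $\Gamma$ be planar with maximum degree $d\ge4$, and let $u$ be a vertex of degree $d$ that is not a cut-vertex. In polynomial time one can either find a set $S$ of darts at $u$, with $2\le|S|\le d-2$, that is an interval in every planar rotation system, or find that $u$ is a pole of a bundle.*
- **(d)** *Let $\Gamma$ be planar with maximum degree at most 3, and encode the rotation at each degree-3 vertex by a bit. The planar rotation systems are the solutions of a polynomial-time computable set of parity equations, each involving two bits.*
- **(e)** *For every connected plane bipartite graph with at least one edge, some simple closed curve separates the two vertex classes and crosses each edge exactly once.*
- **(f)** *Suppose that two drawings on the sphere of a graph without isolated vertices have the same rotation system, and group the facial walks into faces in the same way. Then an orientation-preserving homeomorphism maps one to the other.*

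Items (a), (b), and (f) are standard facts about plane graphs [19], and (e) is Lemma 2 of the arXiv version of [2]. Item (d) follows from the SPQR-trees of the blocks [11], since here every P-node has only two embeddings.

For (c), take the PQ-tree of the rotations of $u$ in its block [5]. If this tree has an inner edge or is a single Q-node, it yields $S$. Otherwise $u$ is a pole of a P-node with $d$ virtual edges, each containing one edge at $u$. The other pole meets all $d$ of them and has degree at most $d$. Hence it has exactly one edge in each and no further edges.

**Clustered Planarity.** Let $\mu$ be an inner node of $\mathcal T$, possibly the root. Its *skeleton* has one vertex for each neighbour of $\mu$ in $\mathcal T$. For each edge $xy$ of $G$ whose $x$–$y$ path in $\mathcal T$ passes through $\mu$, the skeleton has an edge joining the two neighbours of $\mu$ on this path. Thus each vertex of $G$ occurs in the skeleton of its parent. For adjacent inner nodes $\mu,\nu$, the vertex $\nu$ in the skeleton of $\mu$ is *matched* with the vertex $\mu$ in the skeleton of $\nu$. Their darts correspond bijectively.

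**Theorem 1** (Bläsius and Rutter [4]). *The c-planar drawings correspond to the planar drawings of the skeletons in which matched vertices have opposite rotations.*

In one direction, cut the sphere along the cluster boundaries and shrink each hole to a point. In the other, remove small discs around matched vertices and glue.

## 3 A Polynomial-Time Algorithm for Extending Partial Drawings

The input is a c-graph $\mathcal C(G,\mathcal T)$, a subgraph $H\subseteq G$, and a plane drawing $\mathcal H$ of $H$. An *extension* is a c-planar drawing whose restriction to $H$ is $\mathcal H$. The edges of $H$ are called *drawn*.

**Labels and tours.** Fix a finite set $\Lambda$ of labels. A *labelled* dart $h$ carries a pair $(h^-,h^+)$, thought of as the labels on its right and on its left. There are two kinds:

- for a *wall*, $h^-$ and $h^+$ are distinct elements of $\Lambda$;
- for a *neutral* dart, $h^-=h^+$ is a variable ranging over $\Lambda$.

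Two darts are *opposite* if their pairs are reverses of each other.

Once the variables have values, each dart is an arc from $h^-$ to $h^+$ in a digraph on $\Lambda$. A cyclic order of darts is a *tour* if $h^+=g^-$ whenever $g$ follows $h$. Reversing a tour and replacing all darts by opposite ones gives a tour.

Let $\partial h=e_{h^+}-e_{h^-}\in\mathbb Z^\Lambda$, where $e_f$ is the unit vector of $f$, and let $\partial S=\sum_{h\in S}\partial h$. These vectors do not depend on the values of the variables. If $S$ is an interval of a tour leading from label $f$ to label $g$, then $\partial S=e_g-e_f$.

A *system* consists of:

- a graph $\Gamma$ with labelled darts, in which the two darts of each edge are opposite;
- a set of *pipes*, which are disjoint pairs of *matched* vertices, each with a bijection between their darts under which corresponding darts are opposite;
- a set $\Phi$ of constraints, each of which is a *list* $x\in L$, an equality $x=y$, or a parity equation on the bits of at most two degree-3 vertices.

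A *solution* consists of values for the variables and a planar rotation system such that $\Phi$ holds, every rotation is a tour, and matched vertices have opposite rotations.

In a solution, the corner between two consecutive darts has a well-defined label. Since the darts of an edge are opposite, **all corners of a facial walk have the same label**.

For a set $D$ of darts, let $\mathrm{Tour}(D)$ be the condition on the variables that $D$ has a tour.

**Lemma 2.**

- **(i)** *In polynomial time one can either find that $\mathrm{Tour}(D)$ is unsatisfiable, or express it by lists and equalities.*
- **(ii)** *If $\mathrm{Tour}(D)$ holds, and $D$ is partitioned into parts each of which is given a tour, then some merge of these tours is a tour.*

**Proof.** A tour is an Euler tour of the digraph formed by $D$, in which neutral darts are loops. If there is no wall, a tour exists exactly when all variables are equal. Otherwise it exists exactly when the walls form a connected balanced digraph and every variable lies in the vertex set of that digraph. This proves (i).

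For (ii), start with the tour of one part. As long as parts remain, one of them shares a label with the current tour, because the digraph of $D$ is connected. Cut both tours at this label and insert the new one as an interval. The result is a tour, it is non-crossing, and it induces the given orders. ∎

**Lemma 3.** *In polynomial time one can construct a system that has a solution if and only if $\mathcal H$ has an extension.*

**Proof.** We work on the sphere and first make three additions.

1. Add the point at infinity to $H$, as a vertex that is a child of the root of $\mathcal T$.
2. Give each isolated vertex of $H$ a drawn pendant edge to a new sibling. Give each remaining isolated vertex of $G$ an undrawn one.
3. For each cluster $\mu$, add an undrawn edge from a new child of $\mu$ to a new child of the parent of $\mu$.

The new edges fit into any extension as short arcs, and by Lemma 1(f) the shape of the drawn ones is immaterial. So the answer does not change. Now neither $H$ nor any skeleton has an isolated vertex.

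Let $\Lambda$ be the set of faces of $\mathcal H$. Label the darts of a drawn edge by the faces on its two sides. If these faces coincide, use a variable whose list contains only that face. Each undrawn edge is neutral and has its own variable.

Take the union of the skeletons, with the pipes of Theorem 1 and with the labels inherited from $G$. For each skeleton add $\mathrm{Tour}(D)$ to $\Phi$, where $D$ is the set of *all* its darts.

To prescribe rotations we use a gadget like the one in [2]. Let $v$ be a vertex with $r\ge3$ drawn edges. In a copy of $\mathcal H$, expand $v$ into a plane tree with $r-2$ vertices of degree 3, and label the new edges by their incident faces as above. Add this tree to the system, fix its rotations by parity equations, and let the $r$ edges leaving it end in a new vertex $v'$. For each undrawn edge at $v$, give $v'$ a pendant edge with the same variable. Match $v$ with $v'$. The gadget requires exactly that the drawn edges have their prescribed order around $v$.

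($\Leftarrow$) Given an extension, assign to each undrawn edge the face of $\mathcal H$ that contains it, and take the rotations from Theorem 1. Each corner at a vertex of $G$ lies in one face of $\mathcal H$. So does each arc of a cluster boundary between consecutive crossings. Hence all rotations are tours, and this carries over to the gadgets.

Each skeleton comes from a connected piece of the sphere. Along a curve in this piece, the face of $\mathcal H$ changes only when a wall of the skeleton is crossed. Thus the darts of the skeleton form a connected digraph. This digraph is balanced, since the darts come in opposite pairs. So $\Phi$ holds.

($\Rightarrow$) Given a solution, consider one skeleton. Each of its components is a plane graph whose faces carry one label each. By the constraint added for this skeleton, the components can be listed so that each one after the first shares a label with an earlier one. Draw it inside a face carrying that label, with one of its own faces of the same label outermost. Every face still has a single label, and no label disappears.

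Glue the skeletons as in Theorem 1. The labels agree across each glued circle, because the circle is crossed by at least one edge and matched darts are opposite. We obtain a c-planar drawing on the sphere with one label on each face of $G$. Undrawn edges have equal labels on both sides. Therefore each face of the new drawing $\mathcal H'$ of $H$ also has a single label.

The gadgets ensure that $\mathcal H'$ and $\mathcal H$ have the same rotation system, and hence the same facial walks. The labels ensure that walks on a common face of $\mathcal H'$ lie on a common face of $\mathcal H$. By Euler's formula both drawings have the same number of faces, so they group the walks in the same way. Lemma 1(f) gives a homeomorphism taking $\mathcal H'$ to $\mathcal H$. It takes the entire drawing to an extension, and no disc contains the point at infinity. ∎

**Outline of the algorithm.** As long as $\Gamma$ has a vertex of degree at least 4, we perform the following round.

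Reject if $\Gamma$ is not planar. Add $\mathrm{Tour}(D)$ to $\Phi$ for the dart set $D$ of every vertex, rejecting if one of these conditions is unsatisfiable. This does not change the solutions.

Let $u$ be a vertex of maximum degree $d$, let $D$ be its dart set, and let $v$ be its partner if it has one. If $u$ is matched and one of $u,v$ is not a cut-vertex, name them so that $u$ is not. Then apply one of four operations.

- **Separate** ($u$ is an unmatched cut-vertex). Separate $u$.

- **Join** ($u$ and $v$ are both cut-vertices). Use the pipe to view the parts of $u$ and of $v$ as two partitions $\{D_i\}$ and $\{D'_j\}$ of $D$. Remove the pipe, and separate $u$ and $v$ into vertices $u_i$ and $v_j$. Add a bipartite graph $J$ with vertices $a_i,b_j$ and one edge $a_ib_j$ for each element of $D_i\cap D'_j$. Match $u_i$ with $a_i$ and $v_j$ with $b_j$. This determines the labels of $J$.

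- **Split** ($u$ is not a cut-vertex, and Lemma 1(c) returns a set $S$). Replace $u$ by $u_1$, carrying $S$, and $u_2$, carrying $D\setminus S$, and add an edge $u_1u_2$. Its dart at $u_2$ is a wall from $f$ to $g$ if $\partial S=e_g-e_f\neq0$. It is neutral with a new variable if $\partial S=0$. In every other case, reject. If $u$ is matched, split $v$ correspondingly, with opposite labels, and replace the pipe by two pipes $u_1,v_1$ and $u_2,v_2$.

- **Dissolve** (Lemma 1(c) returns a bundle with poles $u,w$). Make $h_i$ and $h'_i$ opposite for every piece $i$: if both are neutral, identify their variables, and otherwise reject unless they are opposite walls. Close the bundle, and treat the pipes as follows.
  1. If neither pole is matched, do nothing more.
  2. If exactly one pole is matched, its partner becomes unmatched.
  3. If the poles have partners $u',w'\notin\{u,w\}$, match $u'$ with $w'$ by composing the bijections.
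  4. If $u$ is matched with $w$, the pipe pairs $h_i$ with $h'_{\pi(i)}$ for a permutation $\pi$. Reject unless all cycles of $\pi$ have the same length.

Vertices of degree 3 are never replaced, so the parity equations keep their meaning.

**Correctness of the algorithm.**

**Lemma 4.** *An operation rejects only if there is no solution. Otherwise, solutions can be converted in both directions between the old and the new system, without changing the rotation at any vertex that belongs to both.*

**Proof.** We treat the operations in turn.

*Separate.* Take a solution of the old system. The darts at any vertex have $\partial$-sum zero, and so do the two darts of any edge. Summing over a component of $\Gamma-u$ gives $\partial D_i=0$ for each part $D_i$ of $u$.

The rotation at $u$ is non-crossing, so the darts between two consecutive darts of $D_i$ form a union of whole parts. This interval has $\partial$-sum zero, and hence starts and ends with the same label. Thus the order induced on $D_i$ is a tour, and by Lemma 1(a) we have a solution of the new system.

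Conversely, $\Phi$ contains $\mathrm{Tour}(D)$. So Lemma 2(ii) merges the rotations of the new vertices into a tour, and Lemma 1(a) gives planarity.

*Join.* Separating $u$ does not change the parts of $v$, so Lemma 1(a) applies to both vertices.

Take a solution of the old system, with rotation $\sigma$ at $u$. Then $\sigma$ is non-crossing for both partitions, and the orders it induces on the parts are tours, as above. Put the elements of $D$ on a circle in the order $\sigma$. Draw a star for each $D_i$ outside the circle and a star for each $D'_j$ inside it. This is a planar drawing of $J$ that satisfies the new pipes.

Conversely, take a solution of the new system and a component $J'$ of $J$. Apply Lemma 1(e), regarding the side of the curve that contains the vertices $b_j$ as the inside. The curve orders the edges of $J'$ cyclically. This order is non-crossing for both partitions. It induces the rotations of the relevant $u_i$, and the reversed rotations of the relevant $v_j$. It is a tour, because between two crossings the curve stays in one face of $J'$, and that face has a single label.

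Merge the tours of all components of $J$ by Lemma 2(ii). Every part of either partition belongs to one component, so the result is non-crossing for both partitions. Give this order to $u$ and its reverse to $v$.

*Split.* In a solution of the old system, $S$ is an interval of the tour at $u$, leading from some label $f$ to some label $g$. Hence $\partial S=e_g-e_f$, and we do not reject. Split $u$ along this interval, and give the value $f$ to the new variable if $f=g$. Planarity is preserved and both new rotations are tours. The same holds at $v$, and both new pipes are satisfied.

Conversely, contracting the new edges preserves planarity, glues two tours into one, and restores the old pipe.

*Dissolve.* In a solution, each corner at $u$ lies on a common facial walk with the corner at $w$ between the same two pieces. So $h_i$ and $h'_i$ have reversed labels, which justifies the first step. By Lemma 1(b), a solution of the old system is now a solution on the remaining vertices together with a tour $\sigma$ of $D$ that is compatible with the pipes at the poles. The rotation at $w$ is the reverse of $\sigma$.

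In case 1, any tour will do, and one exists by $\mathrm{Tour}(D)$. In case 2, the rotation of the former partner dictates $\sigma$, which is then a tour. In case 3, both $u'$ and $w'$ dictate $\sigma$, and they agree exactly when the new pipe is satisfied.

In case 4, the pipe says that $\sigma$ is invariant under $\pi$. A permutation that preserves a cyclic order is a cyclic shift, so all its cycles have the same length.

Conversely, suppose that all cycles of $\pi$ have length $r$. The darts $h_i$ and $h_{\pi(i)}$ have equal labels, since both are opposite to $h'_{\pi(i)}$. Choose a set $D_0$ with one dart from each cycle. The digraph of $D$ is that of $D_0$ with every arc repeated $r$ times, so $D_0$ has a tour. Write this tour as a sequence $\tau$. Then $\tau,\pi(\tau),\dots,\pi^{r-1}(\tau)$ is a $\pi$-invariant tour of $D$. ∎

**Lemma 5.** *If the system initially has $m$ edges, there are at most $2m$ rounds, and the system always has $O(m^2)$ edges.*

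**Proof.** Give weight $d-3$ to each unmatched vertex and each pipe of degree $d\ge4$. As an exception, a pipe between two cut-vertices gets weight $2(d-3)-1$. The total weight is initially at most $2m$. We show that each round decreases it.

No operation turns a surviving vertex into a cut-vertex. For Separate and Join this is clear. For Split, contracting an edge not incident to $z$ does not change whether $z$ is a cut-vertex. For Dissolve, let $z$ be a non-cut vertex in a piece. Every other vertex of that piece reaches a pole while avoiding $z$, and so it reaches the new degree-2 vertex.

If $d\geq 4$ is a sum of at least two positive integers $d_i$, then $\sum_i\max(d_i-3,0)\le d-4$. Hence Separate decreases the weight.

After Join, each new pipe has an end $u_i$ or $v_j$, which is not a cut-vertex. The new weight is therefore at most $2(d-4)<2(d-3)-1$.

After Split, $u_1$ and $u_2$ are not cut-vertices. Their degrees are at least 3 and sum to $d+2$, so the new weight is $d-4$.

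Before Dissolve, neither pole is a cut-vertex. In cases 1–3, two items of weight $d-3$ are replaced by at most one item, of weight at most $2(d-3)-1$. In case 4, a pipe disappears.

Finally, the maximum degree never increases, and each round adds at most $d\le m$ edges. ∎

**Base Case of the algorithm.**

**Lemma 6.** *A system of maximum degree at most 3 can be solved in polynomial time.*

**Proof.** Reject if $\Gamma$ is not planar. Planarity, by Lemma 1(d), and the pipes are parity equations on pairs of bits. Add $\mathrm{Tour}(D)$ for every vertex. For a vertex that has degree at most 2 or has no wall, this already makes its rotation a tour.

Consider a degree-3 vertex with a wall, and one of its two rotations. Either this rotation is never a tour, or it is a tour for exactly one choice of values for its neutral darts. In the first case we forbid the corresponding bit value. In the second case we get implications $(b=\beta)\Rightarrow(x=c)$, where $b$ is the bit of the vertex and $c\in\Lambda$.

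Identify all variables that are forced to be equal and intersect their lists, rejecting if a list is empty. For each implication whose value $c$ is not in the list of $x$, add the clause $b\ne\beta$. For any two implications that give different values to the same variable, add the clause $b\ne\beta\lor b'\ne\beta'$.

Together with the parity equations, these clauses form an instance of 2-SAT. Every solution of the system satisfies it. Conversely, a satisfying assignment forces at most one value on each variable, and that value is in its list. The other variables take any value from their lists. ∎

Lemmas 3–6 are constructive, and together they give the main result of this section.

**Theorem 2.** *Given a c-graph and a plane drawing of any subgraph of its underlying graph, one can decide in polynomial time whether the drawing extends to a c-planar drawing, and find an extension if one exists.*

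Taking $H=G$ solves the problem of [10] for every plane drawing, connected or not, and every hierarchy.

### 3.1 Prescribed Regions

Theorem 2 leaves the discs free. Unless P = NP, it cannot be strengthened to prescribe them too.

In Ordered Level Planarity, the vertices of a graph are distinct points on horizontal lines $1,\dots,k$, and no edge joins two points on the same line. The question is whether the edges can be drawn as non-crossing $y$-monotone curves. Klemz and Rote [16] proved this problem NP-complete.

Subdivide each edge at every line that it passes. The question is then whether the given orders of the original vertices extend to orders of the full lines in which no two independent edges between consecutive lines are inverted.

**Theorem 3.** *It is NP-hard to decide whether a drawing of a subgraph, together with prescribed discs for the clusters, extends to a c-planar drawing. This holds even for flat c-graphs.*

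**Proof.** Prescribe disjoint rectangles $S_0,\dots,S_k$ of equal width, stacked from bottom to top, as the discs of $k+1$ clusters. Replace each vertex $v$ on line $i$ by an edge $v^\downarrow v^\uparrow$, with $v^\downarrow$ in the cluster of $S_{i-1}$ and $v^\uparrow$ in that of $S_i$. Replace each edge $uv$ from line $i$ to line $i+1$ by the edge $u^\uparrow v^\downarrow$.

For each original vertex $v$, draw $v^\downarrow v^\uparrow$ vertically, keeping the given left-to-right order. Also draw a rectangular frame cycle around all these edges. Its left and right sides have one vertex in each $S_i$, and its bottom and top lie in $S_0$ and $S_k$.

Given valid orders, draw the remaining edges $v^\downarrow v^\uparrow$ vertically in those orders, and draw the edges $u^\uparrow v^\downarrow$ straight. This is an extension.

Conversely, consider an extension. Every undrawn vertex is connected to a drawn vertex inside the frame, so it lies inside the frame. The edges $v^\downarrow v^\uparrow$ of line $i$ cross the gap between $S_{i-1}$ and $S_i$ as disjoint arcs. They define an order of line $i$ that extends the given one.

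For independent edges $uv$ and $xy$ from line $i$ to line $i+1$, the paths $u^\downarrow u^\uparrow v^\downarrow v^\uparrow$ and $x^\downarrow x^\uparrow y^\downarrow y^\uparrow$ are disjoint. Each crosses $S_i$ once from bottom to top, inside the frame. So the two edges are not inverted. ∎

## 4 A Representation of All C-Planar Embeddings

In this section $|\Lambda|=1$. Every cyclic order is then a tour, and only pipes and parity equations matter. We call such a system *plain*.

A *scheme* is a rooted forest in which each node carries a finite set. An inner node with set $D$ is of one of two kinds.

- A *split node* has two children, carrying $S\cup\{s\}$ and $(D\setminus S)\cup\{s'\}$. Here $S\subset D$, and $s,s'$ are new elements.
- A *nest node* has children carrying the parts of a partition of $D$.

In addition, some disjoint pairs of leaves with at least four elements are *twins*, each pair with a bijection between its sets. The leaves with three elements are subject to parity equations, each involving at most two of them.

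An *evaluation* chooses a cyclic order at each node as follows.

- The orders at the leaves are arbitrary, except that twins get opposite orders and the parity equations hold.
- At a split node, orders $(s,\alpha)$ and $(s',\beta)$ of the children give the order $(\alpha,\beta)$.
- At a nest node, any merge of the orders of the children may be chosen.

The scheme *describes* the set of tuples of orders obtained at the roots. Only the sets at the leaves need to be stored.

Split nodes, free leaves, and parity equations suffice to express PQ-trees. Nest nodes and twins are the two features that we add.

**Lemma 7.** *Let $W$ be a set of unmatched vertices of positive degree in a plain system, and let $N$ be the sum of their degrees. In polynomial time one can either find that there is no solution, or compute a scheme of size $O(N)$ that describes exactly the tuples of rotations that solutions induce on $W$.*

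**Proof.** Run the algorithm of Section 3 while growing a forest, which initially has one node for each vertex of $W$. Each leaf is either *finished* or *watches* an unmatched vertex, and no two leaves watch the same vertex. The set of a watching leaf is identified with the darts of its vertex. We maintain the following invariant.

> The required tuples are exactly those obtained by giving the watching leaves their rotations in some solution of the current system, giving the finished leaves arbitrary orders (opposite ones for twins), and evaluating the inner nodes.

No operation matches a surviving unmatched vertex. By Lemma 4, an operation that replaces no watched vertex preserves the invariant. The other cases are as follows.

- If Split is applied to a watched vertex, its leaf becomes a split node whose children watch $u_1$ and $u_2$. Old and new solutions correspond by contracting $u_1u_2$, which is the rule for a split node.
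- If Separate is applied to a watched vertex, its leaf becomes a nest node whose children watch the new vertices. By Lemma 1(a), an old solution is a new solution together with an arbitrary merge.
- Suppose that Dissolve is applied and exactly one pole, say $u$, is watched. If $w$ has a partner $w'$, then $u$ and $w'$ have the same rotation in every solution. The vertex $w'$ becomes unmatched, and the leaf watches it from now on. If $w$ is unmatched, then by Lemma 1(b) the rotation at $u$ is arbitrary and independent of all surviving vertices. The leaf is finished.
- If Dissolve is applied and both poles are watched, their rotations are opposite and otherwise arbitrary. Their leaves become finished twins.

At the end all degrees are at most 3. By Lemma 1(d), the solutions are those of a set of parity equations, each on at most two bits. Eliminating the unwatched bits leaves equations of the same form, at most one for each watched bit. These complete the scheme.

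Each new inner node decreases $\sum\max(|D|-3,0)$, where the sum is over the leaves. So there are at most $N$ inner nodes. The leaves hold the $N$ original elements and two more for each split node. ∎

**Theorem 4.** *For a c-planar c-graph $\mathcal C(G,\mathcal T)$, one can compute in polynomial time a scheme of size $O(|V(G)|+|E(G)|)$ that describes exactly the rotation systems of its c-planar drawings. The number of these rotation systems can be computed in polynomial time.*

**Proof.** By Theorem 1, it suffices to apply Lemma 7 to the system of skeletons, with $W$ the set of non-isolated vertices of $G$.

The order at an inner node determines the orders at its children. Hence distinct evaluations give distinct rotation systems, and it remains to count evaluations.

A leaf with $d\ge4$ elements has $(d-1)!$ orders, and a pair of twins is counted once. The leaves with three elements contribute the number of solutions of a linear system over $\mathbb Z_2$. Smaller leaves and split nodes contribute nothing further.

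Consider a nest node with parts of sizes $d_1,\dots,d_t$, summing to $d$. By a formula of Kreweras [17], $d$ points on a circle can be partitioned into $t$ labelled non-crossing sets of these sizes in $d!/(d-t+1)!$ ways. The $i$-th given cyclic order can be placed on its set in $d_i$ ways, and each merge arises $d$ times. So the number of merges is

$$d_1\cdots d_t\cdot\frac{(d-1)!}{(d-t+1)!},$$

whatever the orders of the children are. The answer is the product of all these factors. ∎

### 4.1 Hierarchically Defined Clustered Graphs

We use a version of Lengauer's model [18] in which cells are attached by edges. A *hierarchical definition* is a list of graphs $Z_1,\dots,Z_t$, called *cells*. Each cell except $Z_t$ has a distinguished vertex, its *port*. Every other vertex of a cell $Z_j$ is either ordinary or a *call* to a cell $Z_i$ with $i<j$. A call comes with a bijection between its darts and those of the port of $Z_i$.

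To *expand* the definition, start from $Z_t$. Repeatedly replace a call by a fresh copy of the called cell, delete the port of the copy, and connect the edges according to the bijection. Each copy forms a cluster. The skeletons of the resulting c-graph are exactly the copies of the cells, and there may be exponentially many of them. No connectivity is assumed.

**Lemma 8.** *Given a scheme from Lemma 7 with a single root of $d$ elements, one can construct in polynomial time a plain system of size $O(d^2)$ with an unmatched vertex $r$ whose rotations in solutions are exactly the orders that the scheme describes.*

**Proof.** For each node with set $D$, create a vertex $r_D$ with dart set $D$.

For a leaf without a twin, join $r_D$ by $|D|$ parallel edges to a new unmatched vertex. For twins, join their two vertices by parallel edges according to the bijection. Impose the parity equations on the vertices of the three-element leaves.

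For a split node, add two adjacent vertices $p,p'$. Let the edges of $S$ join $r_D$ to $p$, and let the others join $r_D$ to $p'$. Match $p$ and $p'$ with the vertices of the two children.

For a nest node with parts $D_i$, let the edges of $D_i$ join $r_D$ to a new vertex $p_i$. Match $p_i$ with the vertex of the $i$-th child.

In each case, the planar rotation systems of the new component realize exactly the evaluation rule of the node. Planarity reverses the order once, and the pipe reverses it again. Take $r$ to be the vertex of the root. There are $O(d)$ nodes, and each contributes $O(d)$ edges. ∎

**Theorem 5.** *Whether the expansion of a hierarchical definition is c-planar can be decided in time polynomial in the length of the definition.*

**Proof.** Let $I_j$ be the plain system formed by $Z_j$ and, for each call, a fresh copy of the corresponding system $I_i$, whose port is matched with the call. By Theorem 1, the expansion is c-planar if and only if $I_t$ has a solution.

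For $j=1,\dots,t-1$ we compute a scheme for the rotations that the port of $Z_j$ takes in solutions of $I_j$, or record that $I_j$ has no solution. For a port of degree 0 we record only solvability.

If $Z_j$ calls a cell whose system has no solution, then $I_j$ has none. Otherwise, each copy of a system $I_i$ interacts with the rest of $I_j$ only through the rotation at its port. We may therefore replace it by the system of Lemma 8, or drop it if its port has degree 0.

The resulting system has size $O(|Z_j|\,\Delta)$, where $\Delta\geq 1$ bounds the degrees of the ports. Lemma 7 computes the next scheme from it in polynomial time. The size of this scheme is linear in the degree of the port, so sizes do not accumulate from one cell to the next. For $Z_t$ we make the same replacements and test solvability. ∎

## 5 Conclusions and Open Problems

We showed that clustered planarity stays tractable when part of the graph is already drawn, when all embeddings are to be counted, and when the input is exponentially compressed. Prescribing the discs together with part of the graph makes it NP-hard.

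Several questions remain open. (1) Can the extension problem be solved in near-linear time? (2) Does Theorem 3 hold for a bounded number of clusters? (3) Theorem 4 counts rotation systems of $G$; what is the complexity of counting drawings when different routings of the cluster boundaries are distinguished? (4) Does Theorem 5 survive when the edges at a port are compressed too, so that exponentially many edges may leave a cluster?
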